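\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\setlist[enumerate]{label=\rm(\roman*)}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\LB}{\widetilde{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bfi}{\mathbf{i}}
\newcommand{\Jex}{J_{\mathrm{ex}}}
\newcommand{\Lip}{\operatorname{Lip}}

\title[A trichotomy for twist automorphisms and mutation loops]{A Nielsen--Thurston trichotomy for twist automorphisms and mutation loops}
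\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the possible dynamics of the quantum twist automorphism $\eta_w$ on the localized crystal, for every symmetrizable Kac--Moody type and every Weyl group element $w$. Up to frozen variables, $\eta_w$ is periodic, or grows linearly, or grows exponentially at a rate which is an algebraic unit. It is periodic exactly when the classical twist has a totally positive fixed point. We prove the same trichotomy for every mutation loop of every skew-symmetrizable cluster algebra with a reddening sequence. For arbitrary mutation loops, we show that the stretch factor is an algebraic unit and that zero entropy forces polynomial degree growth.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The \emph{twist automorphism} of a unipotent cell goes back to Berenstein, Fomin and Zelevinsky (\cite{BFZ96,BZ97}). Its quantum analogue $\eta_w$, due to Kimura and Oya (\cite{KO21}), permutes the upper global basis. Jung and Park (\cite{JP25}) described the inverse permutation $\cD_w$ on the \emph{localized crystal} $\LB(w)$ and studied its order $\varrho(w)$ modulo frozen variables. This order is finite in several important families (see \cite{Kel13,SW21,JP25}, and \cite{Jung26} for comparisons between different types). The computations in \cite{JP25} suggest that it is infinite in many other cases. Two questions arise for a general $w$: when is $\varrho(w)$ finite, and how do the orbits behave when it is not?

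The twist is an example of a \emph{mutation loop}, that is, of an element of a cluster modular group (\cite{FG09}). Other examples are the mapping classes of marked surfaces, T-systems and Somos-type recurrences. A mapping class is periodic, or stretches curves linearly, or stretches them exponentially at a rate which is an algebraic unit (\cite{Thu88}). General birational maps behave much worse, since their dynamical degrees can be transcendental (\cite{BDJK24}).

For mutation loops, the earlier results closest to ours are the following. Ishibashi (\cite{Ish19}) introduced Nielsen--Thurston types defined by fixed points in a compactification. Ishibashi and Kano (\cite{IK21}) related the entropy to spectral radii under a hypothesis called \emph{sign stability}, and in \cite{IK24} they treated the Donaldson--Thomas transformations of acyclic quivers. Fordy and Hone (\cite{FH14}) studied the entropy of cluster recurrences through max-plus equations. For bipartite recurrent quivers, Galashin and Pylyavskyy (\cite{GP19a,GP19b}) studied the entropy and proved that periodicity is equivalent to the existence of a positive fixed point. Ishibashi (\cite{Ish26}) showed that finite subgroups have positive fixed points whenever a Donaldson--Thomas transformation exists.

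\smallskip

In this paper we answer both questions for all $w$, as a consequence of a classification of mutation loops which needs no sign stability hypothesis and no surface.

We now describe the results. Let $B$ be a skew-symmetrizable $n\times n$ matrix. A mutation loop of $B$ defines a birational map $\phi$ of the cluster torus and a piecewise linear map $\Phi$ of the space $\R^n$ of $g$-vectors. Suppose first that $B$ has a \emph{reddening sequence}. Theorem~\ref{Thm: main} says that exactly one of the following holds.
\begin{enumerate}
\item $\phi$ has finite order. This happens if and only if $\phi$ has a fixed point in $\R_{>0}^n$.
\item $\deg\phi^m\asymp m$. For every $a\in\Z^n$, the orbit $\Phi^m(a)$ is eventually an arithmetic progression along each residue class of some modulus.
\item $\deg\phi^m\asymp m^\beta\la^m$, where $\beta\in\Z_{\ge0}$ and $\la>1$ is an algebraic unit of degree at most $n$. The number $\la$ is the largest eigenvalue of $\Phi$, and no Galois conjugate of $\la$ has larger modulus.
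\end{enumerate}
In particular, quadratic growth never occurs. Applied to the twist, this gives the trichotomy for $\cD_w$ in every symmetrizable type, and it shows that \emph{$\varrho(w)$ is finite if and only if the classical twist has a totally positive fixed point} (Theorem~\ref{Thm: twist}).

Without a reddening sequence, quadratic growth does occur. We prove that for \emph{every} mutation loop the larger of the dynamical degrees of $\phi$ and $\phi^{-1}$ is an algebraic unit, and that zero entropy implies polynomial growth (Theorem~\ref{Thm: general}).

The main tool is Cao's $F$-invariant (\cite{Cao23}; see also \cite{DWZ10,CFM26}), which we use in the way that the geometric intersection number is used on a surface. It is preserved by the loop, and it bounds the failure of two $g$-vectors to have the same signs. Hence every orbit satisfies a fixed linear recurrence up to a bounded error. To pass from polynomial to linear growth, we use a convex piecewise linear version of the invariant, built from the theta functions of \cite{GHKK18}.

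Section~\ref{Sec: prelim} recalls $F$-polynomials and mutation loops, and Section~\ref{Sec: intersection} constructs the intersection functions. Section~\ref{Sec: growth} treats arbitrary loops. Section~\ref{Sec: trichotomy} proves the trichotomy, and Section~\ref{Sec: twist} applies it to the twist.

\subsection*{Convention}
\begin{enumerate}
\item We put $[z]_+=\max(z,0)$. We write $|\cdot|$ for the maximum norm on $\R^n$, $e_1,\dots,e_n$ for the standard basis, and $\Lip$ for the Lipschitz constant.
\item We write $f(m)\asymp g(m)$ if $f(m)/g(m)$ is bounded above and below by positive constants for large $m$. The letter $C$ denotes a constant independent of $m$.
\item For a polynomial $F=\sum c_{\mathbf n}y^{\mathbf n}$ and $v\in\R^n$, we set $F[v]=\max\{\mathbf n\cdot v\mid c_{\mathbf n}\ne0\}$.
\item An \emph{eigenvalue} of a positively homogeneous map $\Phi$ is a number $\mu>0$ such that $\Phi(\xi)=\mu\xi$ for some $\xi\ne0$.
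\end{enumerate}

\section{Preliminaries}\label{Sec: prelim}

\subsection{Tropical points}
Let $B$ be a skew-symmetrizable integer $n\times n$ matrix. Let $D=\operatorname{diag}(d_1,\dots,d_n)$ be the minimal positive integral matrix such that $DB$ is skew-symmetric. We attach matrices $B^t$, related by mutation, to the vertices $t$ of the $n$-regular tree, with $B^{t_0}=B$ (\cite{FZ07}). Superscripts $t_0$ are usually omitted.

Let $t,t'$ be joined by an edge labelled $k$, and write $B^t=(b_{ij})$. We consider three kinds of families $(x^t)$, $(y^t)$ and $(a^t)$. Using primes for the values at $t'$, their rules are, for $j\ne k$,
\begin{align}
x'_k&=x_k^{-1}\Bigl(\prod_ix_i^{[b_{ik}]_+}+\prod_ix_i^{[-b_{ik}]_+}\Bigr), & x_j'&=x_j,\notag\\
y'_k&=y_k^{-1}, & y'_j&=y_j\,y_k^{[b_{kj}]_+}(1+y_k)^{-b_{kj}},\label{Eq: y}\\
a'_k&=-a_k, & a'_j&=a_j+[b_{jk}]_+[a_k]_+-[-b_{jk}]_+[-a_k]_+.\label{Eq: a}
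\end{align}
The monomials $\hat y_k=\prod_ix_i^{b_{ik}}$ obey \eqref{Eq: y}.

A family $a=(a^t)$ of vectors in $\R^n$ obeying \eqref{Eq: a} is a \emph{tropical point}. We identify it with $a^{t_0}\in\R^n$. Since $d_kb_{kj}=-d_jb_{jk}$, the vectors $Da^t$ obey the max-plus version of \eqref{Eq: y}. Therefore any subtraction-free identity among the $y$-variables yields an identity among the $Da^t$, in which $F(y^t)$ is replaced by $F[Da^t]$. Note also that $((y^t)^{-1})$ and $(-a^t)$ obey the rules for $-B$.

A point $a\in\Z^n$ is a \emph{cluster point} if $a^t\in\Z^n_{\ge0}$ for some $t$. These are the $g$-vectors of the cluster monomials. We shall often assume:
\begin{equation}\tag{R}
\{a\mid a^t\in\R_{\ge0}^n\}=\{a\mid a^{t_0}\in\R_{\le0}^n\}\quad\text{for some vertex $t$.}
\end{equation}
This says that $B$ has a reddening sequence, or equivalently that the seed is injective-reachable. It holds for $B$ if and only if it holds for $-B$, as one sees by reversing the sequence (see \cite{Mul16,Qin24}).

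\subsection{$F$-polynomials}
We call $a\in\Z^n$ \emph{admissible} if it is a cluster point or if (R) holds.

\begin{theorem}[\cite{FZ07,GHKK18}]\label{Thm: F}
For each admissible $a$ and each vertex $t$ there is a polynomial $F^t_a$ with nonnegative integer coefficients and constant term $1$, with the following properties.
\begin{enumerate}
\item $F_a^t$ depends only on $(B^t,a^t)$, compatibly with relabelling of the indices.
\item If $t,t'$ are joined by an edge labelled $k$, then
\begin{equation}\label{Eq: F}
F^t_a(y^t)\,\bigl(1+(y^t_k)^{-1}\bigr)^{[a^t_k]_+}=F_a^{t'}(y^{t'})\,(1+y^t_k)^{[-a^t_k]_+}.
\end{equation}
\item If $a^t\in\Z^n_{\ge0}$, then $F^t_a=1$, and the cluster monomial $x_a:=(x^t)^{a^t}$ equals $x^aF_a(\hat y)$.
\item Let $g_i$ be the tropical point with $g_i^t=e_i$. Then $y^t_j=y^{c_j}\prod_iF_{g_i}(y)^{b^t_{ij}}$ for some $c_j\in\Z^n$.
\end{enumerate}
\end{theorem}

For cluster points these are the usual $F$-polynomials, and (iv) is \cite[Proposition 3.13]{FZ07}. In general $F^t_a$ is the $F$-polynomial of the theta function $\vartheta_a$ with principal coefficients. Under (R) it is a polynomial by \cite[Proposition 8.25]{GHKK18}. Formula \eqref{Eq: F} expresses that $\vartheta_a$ is pointed in every seed, with degrees obeying \eqref{Eq: a} (see \cite[Appendix A]{Qin24}).

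\subsection{Mutation loops}
\begin{definition}
A \emph{mutation loop} is a path $t_0,t_1,\dots,t_r$ with $r\ge1$ and edge labels $k_1,\dots,k_r$, together with a permutation $\nu$ such that $b^{t_r}_{\nu(i)\nu(j)}=b^{t_0}_{ij}$ for all $i,j$. It defines maps $\phi$, $\phi_y$ and $\Phi$ by
\[
\phi(x)_i=x^{t_r}_{\nu(i)},\qquad \phi_y(y)_i=y^{t_r}_{\nu(i)},\qquad \Phi(a)_i=a^{t_r}_{\nu(i)}.
\]
\end{definition}

We fix a mutation loop. Its powers and its inverse are again mutation loops. By minimality, $\nu$ preserves $D$. The map $\Phi$ is a positively homogeneous piecewise linear homeomorphism. It permutes $\Z^n$ and the set of cluster points, and
\begin{equation}\label{Eq: pullback}
x_a\circ\phi^m=x_{\Phi^{-m}a}\qquad\text{for every cluster point $a$.}
\end{equation}
We write $\deg\phi^m$ for the degree of $\phi^m$ as a birational map of $\mathbb P^n$. It is comparable to the largest absolute value of an exponent in the Laurent polynomials $x_i\circ\phi^m$. The \emph{dynamical degree} is $\la_1(\phi)=\lim_{m\to\infty}(\deg\phi^m)^{1/m}$, and its logarithm is the \emph{entropy}.

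We record all coordinates along the loop. Put
\[
U=\{0,\dots,r-1\}\times\{1,\dots,n\},\qquad s_u(a)=a^{t_j}_k\quad\text{for }u=(j,k)\in U.
\]
The coordinates of $a$ itself are among the $s_u(a)$. The rule \eqref{Eq: a} has two linear branches
\[
a'_k=-a_k,\qquad a_j'=a_j+[\pm b_{jk}]_+a_k,
\]
valid for $\pm a_k\ge0$. For $\ep\in\{\pm1\}^U$, use the branch $\ep_{(j-1,k_j)}$ at the $j$-th mutation. This replaces $\Phi$ by a matrix $L_\ep\in GL_n(\Z)$ and each $s_u$ by an integral linear form $s_u^\ep$. Set
\[
K_\ep=\{a\in\R^n\mid \ep_us_u(a)\ge0\text{ for all }u\in U\}.
\]

\begin{lemma}\label{Lem: branches}
Let $\ep\in\{\pm1\}^U$ and $a\in\R^n$.
\begin{enumerate}
\item $|\Phi a-L_\ep a|+\max_u|s_u(a)-s^\ep_u(a)|\le C\max_u[-\ep_us_u(a)]_+$, with $C$ independent of $a$.
\item Suppose that, for each $u$, at least one of $\ep_us_u(a)$ and $\ep_us_u^\ep(a)$ is nonnegative. Then $a\in K_\ep$, $\Phi a=L_\ep a$ and $s_u(a)=s_u^\ep(a)$ for all $u$.
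\item Suppose that, for each $u$, at least one of $\ep_us_u(\Phi^{-1}a)$ and $\ep_us^\ep_u(L_\ep^{-1}a)$ is nonnegative. Then $\Phi^{-1}a=L_\ep^{-1}a\in K_\ep$.
\end{enumerate}
In particular, $K_\ep$ is the rational polyhedral cone defined by $\ep_us^\ep_u\ge0$ for $u\in U$.
\end{lemma}
\begin{proof}
The rule \eqref{Eq: a} differs from its branch $\pm$ by $b_{jk}[\mp a_k]_+$ in the $j$-th coordinate. This gives (i). For (ii), follow both computations one mutation at a time. As long as they agree, the next coordinate to be mutated is the same in both, so it has the prescribed sign and the next step agrees too. For (iii), argue in the same way backwards from $t_r$, using that $a'_k=-a_k$ in both computations.
\end{proof}

\section{Intersection functions}\label{Sec: intersection}

\begin{lemma}\label{Lem: axis}
Let $a$ be admissible. Setting $y_j=0$ for all $j\ne k$ in $F^t_a$ gives $(1+y_k)^{[-a^t_k]_+}$.
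\end{lemma}
\begin{proof}
This specialization also sets $y'_j=0$ for $j\ne k$. Let $f(y_k)$ and $f'(y_k^{-1})$ be the specializations of $F^t_a$ and $F^{t'}_a$. By \eqref{Eq: F},
\[
f(y_k)(1+y_k)^{-[-a^t_k]_+}=f'(y_k^{-1})(1+y_k^{-1})^{-[a^t_k]_+}.
\]
This rational function equals $1$ at $0$ and at $\infty$. One of the two exponents vanishes, so it is a polynomial in $y_k$ or in $y_k^{-1}$. Hence it equals $1$.
\end{proof}

For admissible $a$ and any $z\in\R^n$, put $E^t(z,a)=F^t_a[Dz^t]$. Lemma~\ref{Lem: axis} and the max-plus form of \eqref{Eq: F} give
\begin{align}
E^t(z,a)&\ge d_k[z^t_k]_+[-a_k^t]_+,\label{Eq: E1}\\
E^t(z,a)-E^{t'}(z,a)&=d_k\bigl([z^t_k]_+[-a^t_k]_+-[-z^t_k]_+[a_k^t]_+\bigr),\label{Eq: E2}
\end{align}
where $t'$ is the $k$-th neighbour of $t$. The right side of \eqref{Eq: E2} is skew-symmetric in $z$ and $a$. So, for admissible $a$ and $b$, the number
\[
I(a,b):=E^t(a,b)+E^t(b,a)
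\]
does not depend on $t$. This is the $F$-invariant of \cite{Cao23}. By Theorem~\ref{Thm: F}~(i), it satisfies $I(\Phi a,\Phi b)=I(a,b)$. Since $F_{e_k}=1$, we have
\begin{equation}\label{Eq: degF}
I(e_k,a)=E^{t_0}(e_k,a)=d_k\deg_{y_k}F_a.
\end{equation}

\begin{corollary}\label{Cor: coherence}
Let $a$ be admissible and put $a_m=\Phi^ma$. Then
\[
-s_u(a_m)\,s_u(a_{m'})\le I(a,a_{m'-m})\qquad\text{for all $u\in U$ and $m,m'\in\Z$.}
\]
\end{corollary}
\begin{proof}
By \eqref{Eq: E1}, the left side is at most $I(a_m,a_{m'})=I(a,a_{m'-m})$.
\end{proof}

We also need to pair an integral point with an arbitrary real point. Assume (R). For $a\in\Z^n$, let $\bar F^t_a$ be the polynomial attached to the matrix $-B$ and the point $-a$. Define
\[
\Theta_a=F^t_a(y^t)\,\bar F^t_a\bigl((y^t)^{-1}\bigr),\qquad H_a(z)=F^t_a[Dz^t]+\bar F^t_a[-Dz^t]\quad(z\in\R^n).
\]

\begin{prop}\label{Prop: H}
Assume {\rm(R)}, and let $a\in\Z^n$.
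\begin{enumerate}
\item $\Theta_a$ and $H_a$ do not depend on $t$. Moreover $\Theta_{\Phi a}\circ\phi_y=\Theta_a$ and $H_{\Phi a}\circ\Phi=H_a$.
\item For each $t$, the function $H_a$ is the maximum of finitely many integral linear forms in $z^t$. In particular, it is convex and Lipschitz in $z^t$.
\item $H_a(z)\ge[-z_k^ta_k^t]_+$ for all $t$ and $k$.
\item $\Theta_a(y)\ge(1+y_k)^{[-a_k]_+}(1+y_k^{-1})^{[a_k]_+}$ for all $y\in\R^n_{>0}$ and all $k$.
\item If $b$ is a cluster point, then $H_a(b)=I(a,b)$.
\end{enumerate}
\end{prop}
\begin{proof}
In \eqref{Eq: F} for $\bar F_a$, the two binomial factors are interchanged. Multiplying by \eqref{Eq: F} for $F_a$ shows that $\Theta_a$ is independent of $t$, and $H_a$ is its max-plus form. The equivariance follows from Theorem~\ref{Thm: F}~(i).

Assertion (ii) is clear. Assertions (iii) and (iv) follow from Lemma~\ref{Lem: axis} for $B$ and $-B$, together with the positivity of the coefficients. For (v), choose $t$ with $b^t\in\Z_{\ge0}^n$. Then $F_b^t=1$ and $\bar F^t_a[-Db^t]=0$, so both sides equal $E^t(b,a)$.
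\end{proof}

\section{Growth of arbitrary mutation loops}\label{Sec: growth}

Condition (R) is not assumed in this section. Let $P$ be the product of the characteristic polynomials of the matrices $L_\ep$, and let $N=\deg P$. Let $S$ be the shift operator on sequences, $(Sa)_m=a_{m+1}$.

\begin{lemma}\label{Lem: recurrence}
If $a$ is admissible and $a_m=\Phi^ma$, then the sequence $P(S)a$ is bounded.
\end{lemma}
\begin{proof}
Let $M^2=\max_{|j|\le N}I(a,a_j)$, and fix $m$. By Corollary~\ref{Cor: coherence}, for each $u$ the numbers $s_u(a_m),\dots,s_u(a_{m+N})$ are all $\ge-M$ or all $\le M$. Choose $\ep_u=1$ or $\ep_u=-1$ accordingly. Lemma~\ref{Lem: branches}~(i) gives $a_{m+j}=L_\ep^ja_m+O(1)$ for $0\le j\le N$, uniformly in $m$. Since $P(L_\ep)=0$, the assertion follows.
\end{proof}

\begin{prop}\label{Prop: dichotomy}
Let $a$ be admissible and $a_m=\Phi^ma$. As $m\to+\infty$, either $|a_m|=O(m^N)$, or $|a_m|\asymp m^\beta\mu^m$ with $\beta\in\Z_{\ge0}$ and $\mu>1$. In the second case, $\mu$ is an eigenvalue of $\Phi$ and an algebraic unit of degree at most $n$.
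\end{prop}
\begin{proof}
Write $P=P_>P_\le$, where $P_>$ collects the roots of modulus $>1$. The operator $P_>(S)$ is invertible on bounded two-sided sequences. So there is a bounded sequence $c$ with $P_>(S)c=P(S)a$. Then $P_\le(S)a-c$ is annihilated by $P_>(S)$. As $P_>$ and $P_\le$ are coprime, it equals $P_\le(S)v$ for a sequence $v$ annihilated by $P_>(S)$. Thus $P_\le(S)(a-v)=c$, and hence $a_m=v_m+O(m^N)$.

If $v=0$, we are in the first case. Otherwise there are $\mu>1$ and $\beta\in\Z_{\ge0}$ such that
\[
a_m=m^\beta\mu^m\bigl(\psi(m)+o(1)\bigr),\qquad \psi(m)=\sum_{|\zeta|=1}\zeta^m\psi_\zeta,
\]
where the sum is finite and $\psi$ is not identically zero.

Choose $m_i\to\infty$ such that $\zeta^{m_i}\to1$ for all $\zeta$ which occur. Then $a_{m_i+m}/(m_i^\beta\mu^{m_i})\to\mu^m\psi(m)$ for each $m$. By continuity and homogeneity, $\Phi\psi(m)=\mu\psi(m+1)$. By Corollary~\ref{Cor: coherence}, $s_u(\psi(m))s_u(\psi(m'))\ge0$ for all $u,m,m'$. So all $\psi(m)$ lie in a single cone $K_\ep$, and $L_\ep\psi_\zeta=\mu\zeta\psi_\zeta$. The nonzero $\psi_\zeta$ are therefore linearly independent. Hence $|\psi(m)|$ is bounded below, and $|a_m|\asymp m^\beta\mu^m$.

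Finally, $\psi_1$ is the mean value of $\psi$, so $\psi_1\in K_\ep$. Each coordinate of $\psi$ has constant sign, and a nonnegative trigonometric polynomial with mean zero vanishes. Hence $\psi_1\neq0$. Thus $\Phi\psi_1=L_\ep\psi_1=\mu\psi_1$, and $\mu$ is an eigenvalue of a matrix in $GL_n(\Z)$.
\end{proof}

\begin{theorem}\label{Thm: general}
For any mutation loop of any skew-symmetrizable $n\times n$ matrix, the \emph{stretch factor}
\[
\la=\max\bigl(\la_1(\phi),\la_1(\phi^{-1})\bigr)
\]
is an algebraic unit of degree at most $n$. If $\la>1$, it is an eigenvalue of $\Phi$ or of $\Phi^{-1}$. If $\la_1(\phi)=1$, then $\deg\phi^m$ is bounded by a polynomial in $m$.
\end{theorem}
\begin{proof}
For $m\in\Z$, put $\gamma(m)=\max_i|\Phi^me_i|$. Apply Proposition~\ref{Prop: dichotomy} to the loop and to its inverse. The limits $\la_\pm=\lim_{m\to\infty}\gamma(\pm m)^{1/m}$ exist. Each of them is either $1$, with polynomial growth, or an eigenvalue of $\Phi^{\pm1}$ which is an algebraic unit of degree at most $n$.

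Let $m>0$ and $a=\Phi^{-m}e_i$. At the vertex $t$ reached after $m$ rounds of the loop, we have $F_a^t=1$, so $E^t(e_k,a)=0$. Summing \eqref{Eq: E2} along the path and using \eqref{Eq: degF}, we get
\[
\deg F_a\le C\sum_{j=0}^{m}\gamma(j)\gamma(j-m).
\]
By \eqref{Eq: pullback}, $x_i\circ\phi^m=x^aF_a(\hat y)$. This Laurent polynomial contains the monomial $x^a$ by positivity. Therefore
\[
C^{-1}\gamma(-m)\le\deg\phi^m\le C\sum_{j=0}^m\gamma(j)\gamma(j-m).
\]
Together with the same bounds for the inverse loop, this gives $\la=\max(\la_+,\la_-)$, and polynomial growth when $\la=1$. It remains to recall that $\deg f^{-1}\le(\deg f)^{n-1}$ for a birational map $f$ of $\mathbb P^n$. So $\la_1(\phi)=1$ implies $\la=1$.
\end{proof}

\section{The trichotomy}\label{Sec: trichotomy}

Throughout this section we assume (R). Then $\cT=\{\pm e_1,\dots,\pm e_n\}$ consists of cluster points. We measure the growth of the loop by
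\[
\ell(m)=\sum_{a,b\in\cT}I(\Phi^ma,b).
\]
Since $I$ is symmetric and invariant, $\ell(m)=\ell(-m)$.

\subsection{Comparison of growth functions}

\begin{lemma}\label{Lem: compare}
We have $\ell(m)\asymp\max_{a\in\cT}|\Phi^ma|\asymp\Lip(\Phi^m)\asymp\deg\phi^m$.
\end{lemma}
\begin{proof}
By Proposition~\ref{Prop: H}~(ii) and (iii), $|z|\le\sum_{b\in\cT}H_b(z)\le C|z|$ for $z\in\R^n$. With Proposition~\ref{Prop: H}~(v), this gives the first comparison.

Put $F_i=F_{\Phi^{-m}e_i}$. By \eqref{Eq: degF}, $\deg F_i\le\ell(m)$. The max-plus form of Theorem~\ref{Thm: F}~(iv) reads
\begin{equation}\label{Eq: separation}
d_j(\Phi^mz)_j=c_j\cdot Dz+\sum_ib_{ij}F_i[Dz]
\end{equation}
for suitable $c_j\in\Z^n$. For $z=-e_k$ all $F_i[Dz]$ vanish, so $|c_j|\le C\ell(m)$. Hence $\Lip(\Phi^m)\le C\ell(m)$. The reverse inequality follows from the first comparison.

By \eqref{Eq: pullback} and Theorem~\ref{Thm: F}~(iii), $\deg\phi^m\le C\ell(m)$. Conversely, for $a\in\cT$ the function $x_a\circ\phi^m$ has degree at most $C\deg\phi^m$. It is a Laurent polynomial containing $x^{\Phi^{-m}a}$. Thus $\ell(-m)\le C\deg\phi^m$.
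\end{proof}

\begin{lemma}\label{Lem: V}
Let $\xi\in K_\ep$ satisfy $\Phi\xi=\mu\xi$ with $\mu>0$. Put $L=L_\ep$ and
\[
V=\{v\in\R^n\mid s_u^\ep(L^jv)=0\text{ whenever $j\ge0$ and $s_u(\xi)=0$}\}.
\]
Then $V$ is a rational $L$-stable subspace containing $\xi$, and $\|L^m|_V\|\le\Lip(\Phi^m)$ for $m\ge0$.
\end{lemma}
\begin{proof}
Only the inequality needs proof. Fix $m$ and $v\in V$. For small $\tau>0$, we have $L^j(\xi+\tau v)\in K_\ep$ for $0\le j<m$. Hence $\Phi^m(\xi+\tau v)-\Phi^m\xi=\tau L^mv$.
\end{proof}

\subsection{Periodicity}

\begin{prop}\label{Prop: periodic}
The following conditions are equivalent.
\begin{enumerate}[label=\rm(\alph*)]
\item $\ell$ is bounded.
\item $\Phi$ has finite order.
\item $\phi$ has finite order.
\item $\phi$ has a fixed point in $\R^n_{>0}$.
\item $\phi_y$ has a fixed point in $\R^n_{>0}$.
\end{enumerate}
\end{prop}
\begin{proof}
Assume (a). Each $e_i$ has a finite orbit, so some $\Phi^m$ with $m\ge1$ fixes all $e_i$. Then $\phi^m=\mathrm{id}$ by \eqref{Eq: pullback}. In \eqref{Eq: separation} all $F_i$ equal $1$, so $\Phi^m$ is linear and hence the identity. Thus (a) implies (b) and (c). Clearly (b) implies (a).

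The implication (c)$\Rightarrow$(d) is a case of \cite{Ish26}; we include the convexity argument. If $\phi^m=\mathrm{id}$, then $\sum_{j=0}^{m-1}\sum_{a\in\cT}x_a\circ\phi^j$ is a $\phi$-invariant Laurent polynomial with positive coefficients which contains all the monomials $x_i^{\pm1}$. It is strictly convex and proper as a function of $\log x$. Its unique minimum on $\R^n_{>0}$ is fixed by $\phi$.

The map $x\mapsto\hat y$ gives (d)$\Rightarrow$(e). Finally, let $y\in\R^n_{>0}$ be fixed by $\phi_y$. Then $\Theta_{\Phi^ma}(y)=\Theta_a(y)$ for all $m$ and all $a\in\Z^n$. By Proposition~\ref{Prop: H}~(iv), there is $\theta>1$ such that $\Theta_b(y)\ge\theta^{|b|}$ for all $b\in\Z^n$. So every integral orbit is bounded, and (a) holds.
\end{proof}

\subsection{The case of zero entropy}
In this subsection we assume that $\ell$ is bounded by a polynomial. We fix $a\in\Z^n$ and put $a_m=\Phi^ma$. By Lemma~\ref{Lem: compare}, $|a_m|$ is bounded by a polynomial. Choose $p\ge1$ such that $\zeta^p=1$ for every root of unity $\zeta$ which is an eigenvalue of some matrix $L_\ep$.

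\begin{prop}\label{Prop: speed}
The sequence $\delta_m=a_{m+p}-a_m$ $(m\ge0)$ is bounded.
\end{prop}
\begin{proof}
Suppose not. We construct a two-sided orbit in a single cone $K_\ep$ which is not periodic, and then show that it must be periodic.

\smallskip\noindent
\textbf{Step 1: rescaling.} For $i\ge1$, let $m_i\ge0$ maximize $|\delta_m|\exp(-m/i)$. Put $R_i=|\delta_{m_i}|$ and $z_i=a_{m_i}/R_i$. Then $R_i\to\infty$, $m_i\to\infty$, and
\begin{equation}\label{Eq: slow}
|\delta_{m_i+j}|\le\exp(|j|/i)\,R_i\qquad(j\ge-m_i).
\end{equation}
Pass to a subsequence along which $\delta_{m_i}/R_i$ converges to a vector $\delta$, and along which $s_u(a_{m_i+j})/R_i$ converges to some $\sigma_{u,j}\in[-\infty,\infty]$ for all $u\in U$ and $j\in\Z$. Note that $|\delta|=1$.

By Corollary~\ref{Cor: coherence}, two limits $\sigma_{u,j}$ and $\sigma_{u,j'}$ never have strictly opposite signs. Choose $\ep$ with $\ep_u\sigma_{u,j}\ge0$ for all $u,j$, and put $L=L_\ep$. Lemma~\ref{Lem: branches}~(i) gives $a_{m_i+j}/R_i=L^jz_i+o(1)$ for each $j\in\Z$. Using also \eqref{Eq: slow}, we obtain
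\begin{equation}\label{Eq: limits}
s^\ep_u(L^jz_i)\to\sigma_{u,j},\qquad (L^p-1)z_i\to\delta,\qquad |L^j\delta|\le1\quad(j\in\Z).
\end{equation}

\smallskip\noindent
\textbf{Step 2: an integral fixed point.} Let $U_\infty$ be the set of $u$ such that $\sigma_{u,j}$ is infinite for some $j$. Define the rational $L$-stable subspace
\[
W=\{w\in\ker(L^p-1)\mid s_u^\ep(L^jw)=0\text{ for all }u\notin U_\infty,\ j\in\Z\}.
\]
By \eqref{Eq: limits}, all the linear maps defining $W$ converge along $z_i$. So $z_i=b+w_i+o(1)$ with $b\in\R^n$ fixed and $w_i\in W$. Moreover,
\begin{equation}\label{Eq: b}
(L^p-1)b=\delta,\qquad \ep_us_u^\ep(L^jb)\ge0\quad(u\notin U_\infty,\ j\in\Z).
\end{equation}

Let $u\in U_\infty$. The sequence $\ep_us_u^\ep(L^jw_i)$ is bounded below for each $j$, tends to $+\infty$ for some $j$, and depends only on $j$ modulo $p$. So, for large $i$, the vector $\sum_{j=0}^{p-1}L^jw_i\in W$ is fixed by $L$ and has $\ep_us_u^\ep>0$ for all $u\in U_\infty$. By rationality, there is $\xi\in W\cap\Z^n$ with the same two properties. Then $\xi\in K_\ep$ and $\Phi\xi=\xi$.

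\smallskip\noindent
\textbf{Step 3: an orbit inside $K_\ep$.} The function $H_\xi$ is $\Phi$-invariant, so $H_\xi(z_i)=H_\xi(a)/R_i\to0$. As $H_\xi$ is Lipschitz, $H_\xi(b+w_i)\to0$. A nonnegative maximum of finitely many linear forms attains its infimum on any affine subspace. Hence there is $z\in b+W$ with $H_\xi(z)=0$.

Then $H_\xi(\Phi^jz)=0$ for all $j\in\Z$. By Proposition~\ref{Prop: H}~(iii), $\ep_us_u(\Phi^jz)\ge0$ for $u\in U_\infty$. By \eqref{Eq: b}, $\ep_us_u^\ep(L^jz)\ge0$ for $u\notin U_\infty$. Applying Lemma~\ref{Lem: branches}~(ii) and (iii) inductively, we get
\[
\Phi^jz=L^jz\in K_\ep\quad\text{for all }j\in\Z,\qquad (L^p-1)z=\delta\ne0.
\]

\smallskip\noindent
\textbf{Step 4: this orbit is periodic.} The two-sided $L$-orbit of $\delta$ is bounded, so $\delta$ is a sum of complex eigenvectors with eigenvalues of modulus $1$. Let $\delta_0$ be its component in $\ker(L^p-1)$. Then $L^{pj}z=j\delta_0+O(1)$ for $j\in\Z$. Each coordinate has constant sign on $K_\ep$, so letting $j\to\pm\infty$ gives $\delta_0=0$.

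Thus the two-sided $L$-orbit of $z$ is bounded, and $j\mapsto L^jz$ is a trigonometric polynomial. Its mean value $\bar z$ lies in $K_\ep$ and is fixed by $\Phi$. If $s_u(\bar z)=0$, then the nonnegative trigonometric polynomial $\ep_us_u^\ep(L^jz)$ has mean zero, so it vanishes. Hence $z$ lies in the subspace $V$ attached to $\bar z$ in Lemma~\ref{Lem: V}.

By Lemmas~\ref{Lem: compare} and \ref{Lem: V}, $L|_V$ has spectral radius at most $1$. It is an automorphism of the lattice $V\cap\Z^n$, so by Kronecker's theorem its eigenvalues are roots of unity. Since $z$ is a sum of eigenvectors, $L^pz=z$. This contradicts $\delta\ne0$.
\end{proof}

\begin{prop}\label{Prop: linear}
There is $T\ge1$ such that $a_{m+2T}-2a_{m+T}+a_m=0$ for all large $m$.
\end{prop}
\begin{proof}
If the conclusion holds for $T$, it holds for all multiples of $T$. So we may replace the loop by its $p$-th power and treat the starting points $a_0,\dots,a_{p-1}$ separately. By Proposition~\ref{Prop: speed}, we may therefore assume that $a_{m+1}-a_m$ is bounded for $m\ge0$.

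\smallskip\noindent
\textbf{Step 1.} \emph{There is $T\ge1$ such that}
\begin{equation}\label{Eq: AP}
a_m+a_{m+2T}=2a_{m+T}
\end{equation}
\emph{for infinitely many $m\ge0$.}

Choose $U'\subset U$, possibly empty, maximal among the subsets for which there is a sequence $m_i\to\infty$ with $|s_u(a_{m_i})|\to\infty$ for all $u\in U'$. By maximality there is $M$ with the following property: if $m\ge M$ and $|s_u(a_m)|\ge M$ for all $u\in U'$, then $|s_v(a_m)|\le M$ for all $v\notin U'$. For such $m$, the pair
\[
\bigl((s_v(a_m))_{v\notin U'},\ a_{m+1}-a_m\bigr)
\]
takes at most $Q$ values, for a constant $Q$.

The increments of each $s_u(a_m)$ are bounded. So, for large $i$ and $u\in U'$, the numbers $s_u(a_m)$ with $m_i\le m\le m_i+2Q$ have constant sign and absolute value at least $M$. There are two times $m<m+T$ between $m_i$ and $m_i+Q$ at which the above pair is the same. Put $\omega=a_{m+T}-a_m$.

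The points $a_m$ and $a_{m+T}$ lie in a common cone $K_\ep$. Therefore $s_v^\ep(\omega)=0$ for $v\notin U'$, and $L_\ep\omega=a_{m+T+1}-a_{m+1}=\omega$. The two branches of a mutation agree when the mutated coordinate is zero. So these equalities remain true for every $\ep'$ which agrees with $\ep$ on $U'$.

We claim that $a_{j+T}=a_j+\omega$ for $m\le j\le m+T$. Suppose that this holds for some $j<m+T$. Choose $\ep'$ agreeing with $\ep$ on $U'$ such that $a_j\in K_{\ep'}$. For $u\in U'$ we have $\ep'_us_u(a_{j+T})>0$. For $v\notin U'$ we have $\ep_v's_v^{\ep'}(a_{j+T})=\ep'_vs_v(a_j)\ge0$. By Lemma~\ref{Lem: branches}~(ii),
\[
a_{j+T+1}=L_{\ep'}(a_j+\omega)=a_{j+1}+\omega.
\]
This proves the claim, and $j=m+T$ gives \eqref{Eq: AP}. Since $T\le Q$, one value of $T$ occurs for infinitely many $i$.

\smallskip\noindent
\textbf{Step 2.} \emph{For each $\zeta\in\Z^n$, the sequence $h(j)=H_\zeta(a_j)$ satisfies $h(j)+h(j+2T)=2h(j+T)$ for all large $j$.}

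Fix one $m$ satisfying \eqref{Eq: AP}. For any $j$, put $\zeta'=\Phi^{m-j}\zeta$. The numbers $h(j)$, $h(j+T)$, $h(j+2T)$ are the values of the convex function $H_{\zeta'}$ at $a_m$, $a_{m+T}$, $a_{m+2T}$. Hence $h(j)+h(j+2T)\ge2h(j+T)$ for all $j$. So the integers $h(j+T)-h(j)$ are nondecreasing along each residue class modulo $T$. They are bounded for $j\ge0$ because $H_\zeta$ is Lipschitz. Hence they are eventually constant along each class.

\smallskip\noindent
\textbf{Step 3.} For $1\le j\le r$, let $\zeta_j$ be the tropical point with $\zeta_j^{t_j}=e_{k_j}$. By \eqref{Eq: F}, $F_{\zeta_j}^{t_{j-1}}=1+y_{k_j}$. Thus
\begin{equation}\label{Eq: kink}
H_{\zeta_j}(z)=d_{k_j}\bigl[z^{t_{j-1}}_{k_j}\bigr]_++(\text{a convex function of }z^{t_{j-1}}).
\end{equation}

Let $m$ satisfy \eqref{Eq: AP} and be so large that Step 2 applies to $\zeta_1,\dots,\zeta_r$ from time $m$ on. Suppose that $a_m$, $a_{m+T}$, $a_{m+2T}$ form an arithmetic progression in the coordinates at $t_{j-1}$. Their values under $H_{\zeta_j}$ also form an arithmetic progression. By \eqref{Eq: kink}, the $k_j$-th coordinates of the outer two points cannot have strictly opposite signs. So the $j$-th mutation acts on the three points through one linear branch, and they form an arithmetic progression at $t_j$.

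Induction on $j$ shows that \eqref{Eq: AP} holds for $m+1$. Hence it holds for all larger $m$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{Thm: main}
Let $B$ be a skew-symmetrizable $n\times n$ matrix with a reddening sequence. Every mutation loop of $B$ is of exactly one of the following types.
\begin{enumerate}
\item \emph{Periodic.} The maps $\phi$ and $\Phi$ have finite order. This is the case if and only if $\phi$ has a fixed point in $\R^n_{>0}$.
\item \emph{Linear.} We have $\deg\phi^m\asymp m$. For each $a\in\Z^n$ there is $T\ge1$ such that, for all large $m$,
\[
\Phi^{m+jT}a=\Phi^ma+j\xi_m\qquad(j\ge0),
\]
where $\xi_m\in\Z^n$ is fixed by $\Phi^T$. For some $a$ the vectors $\xi_m$ are nonzero.
\item \emph{Exponential.} We have $\deg\phi^m\asymp\deg\phi^{-m}\asymp m^\beta\la^m$ with $\beta\in\Z_{\ge0}$ and $\la>1$. The number $\la$ is the largest eigenvalue of $\Phi$ and of $\Phi^{-1}$. It is an algebraic unit of degree at most $n$, and all its Galois conjugates have modulus at most $\la$.
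\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma~\ref{Lem: compare} and Proposition~\ref{Prop: dichotomy}, either $\ell$ is bounded by a polynomial, or $\ell(m)\asymp m^\beta\la^m$ with $\la>1$ an eigenvalue of $\Phi$. If $\ell$ is bounded, Proposition~\ref{Prop: periodic} gives (i).

Suppose that $\ell$ is unbounded but bounded by a polynomial. Proposition~\ref{Prop: linear} gives the displayed formula in (ii). Dividing $\Phi^T(\Phi^ma+j\xi_m)=\Phi^ma+(j+1)\xi_m$ by $j$ and letting $j\to\infty$, we see that $\Phi^T\xi_m=\xi_m$. If one $\xi_m$ vanishes, the orbit of $a$ is periodic. Otherwise $|\Phi^ma|\asymp m$. The latter happens for some $a\in\cT$, so $\deg\phi^m\asymp\ell(m)\asymp m$.

Suppose that $\ell(m)\asymp m^\beta\la^m$. Any eigenvalue $\mu$ of $\Phi$ satisfies $\mu^m\le\Lip(\Phi^m)\le C\ell(m)$, so $\la$ is the largest one. As $\ell(m)=\ell(-m)$, the same holds for the inverse loop. Apply Lemma~\ref{Lem: V} to an eigenvector for $\la$. The map $L|_V$ is an automorphism of a lattice, has the eigenvalue $\la$, and has spectral radius at most $\la$. This proves (iii).
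\end{proof}

\begin{corollary}\label{Cor: discrete}
For given $n$ and $M$, only finitely many numbers $\la\le M$ occur as dynamical degrees of mutation loops of $n\times n$ matrices with a reddening sequence.
\end{corollary}
\begin{proof}
The minimal polynomial of $\la$ has bounded degree and bounded integer coefficients.
\end{proof}

\begin{remark}\label{Rmk: decide}
The type of a loop, and the number $\la$, can be found by a finite computation. The loop is exponential exactly when one of the finitely many matrices $L_\ep$ has an eigenvector in $K_\ep$ with eigenvalue $>1$, and $\la$ is the largest such eigenvalue. It is periodic exactly when the system $\phi(x)=x$ has a positive solution. Both conditions are decidable by real quantifier elimination.
\end{remark}

\section{Twist automorphisms}\label{Sec: twist}

\subsection{The twist as a mutation loop}
We follow the notation of \cite{JP25}. Let $\mathsf A$ be a symmetrizable generalized Cartan matrix, and let $w$ be an element of its Weyl group with full support. Fix a reduced expression $\bfi=(i_1,\dots,i_l)$ of $w$. Let $k^+$ be the next position after $k$ which carries the letter $i_k$, and let $\Jex$ be the set of $k$ for which such a position exists.

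The localized crystal $\LB(w)$ indexes the upper global basis of the localized quantum unipotent coordinate ring, and $\cD_w$ is the permutation of $\LB(w)$ induced by $\eta_w^{-1}$. For $b\in\LB(w)$ with PBW datum $(p_1,\dots,p_l)\in\Z^l$, put
\[
\pi(b)=(p_k-p_{k^+})_{k\in\Jex}.
\]
This is the exchangeable part of the $g$-vector of $b$ in the initial seed (\cite[Section 3]{JP25}). It identifies $\LB(w)$ modulo frozen variables with $\Z^{\Jex}$. The number $\varrho(w)$ is the order of the permutation which $\cD_w$ induces on this quotient. If $\Jex$ is empty there is nothing to prove, so we assume that it is not.

Let $B$ be the principal part of the initial exchange matrix, with the sign for which $\pi(b)$ is the degree rather than the codegree. We use the following results of Qin (\cite{Qin20}), which hold in all symmetrizable types and build on \cite{GLS11,KO21}.
\begin{enumerate}[label=\rm(T\arabic*)]
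\item The initial seed is injective-reachable, so $B$ satisfies (R).
\item Each element of the upper global basis is pointed in every seed, and its degrees obey \eqref{Eq: a}.
\item There is a mutation loop $(t_0,\dots,t_r;\nu)$ such that $\eta_w$ sends $x_i$ to $x^{t_r}_{\nu(i)}$, up to a frozen monomial and a power of $q^{1/2}$, and sends $\hat y_i$ to $\hat y^{t_r}_{\nu(i)}$, up to a power of $q^{1/2}$. In (T3), the $\hat y$-variables include their frozen factors.
\end{enumerate}
We call this loop the \emph{twist loop}. By (T3), if a basis element has degree $a$ at $t_0$, then its image under $\eta_w$ has the relabelled degree $a$ at $t_r$, apart from the frozen coordinates. By (T2), this means that
\begin{equation}\label{Eq: DPhi}
\pi(\cD_wb)=\Phi(\pi(b))\qquad(b\in\LB(w)).
\end{equation}

At $q=1$, the map $\eta_w$ becomes the classical twist of the unipotent cell (\cite{KO21}). A point of the cell is \emph{totally positive} if all initial cluster variables, including the frozen ones, are positive at it.

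\begin{theorem}\label{Thm: twist}
For every symmetrizable $\mathsf A$ and every $w$ as above, $\varrho(w)$ is finite if and only if the classical twist has a totally positive fixed point. If $\varrho(w)=\infty$, then exactly one of the following holds.
\begin{enumerate}
\item For every $b\in\LB(w)$ there is $T\ge1$ such that
\[
\pi(\cD_w^{m+2T}b)-2\pi(\cD_w^{m+T}b)+\pi(\cD_w^mb)=0\qquad\text{for all large $m$,}
\]
and $|\pi(\cD_w^mb)|\asymp m$ for some $b$.
\item There are $\beta\in\Z_{\ge0}$ and an algebraic unit $\la_w>1$ of degree at most $\#\Jex$ such that $|\pi(\cD_w^mb)|=O(m^\beta\la_w^m)$ for every $b$, and $|\pi(\cD_w^mb)|\asymp m^\beta\la_w^m$ for some $b$.
\end{enumerate}
The case which occurs, and the number $\la_w$, can be computed from $\mathsf A$ and $\bfi$ in finitely many steps.
\end{theorem}
\begin{proof}
By \eqref{Eq: DPhi}, $\varrho(w)$ is the order of $\Phi$. The twist inverts each frozen variable (\cite{KO21}). So all frozen variables equal $1$ at a totally positive fixed point. On the locus where they equal $1$, the twist is the map $\phi$ by (T3). Now apply Theorem~\ref{Thm: main}, Lemma~\ref{Lem: compare} and Remark~\ref{Rmk: decide} to the twist loop.
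\end{proof}

\begin{example}
Let $\mathsf A$ have rank $2$, with off-diagonal entries $-b$ and $-c$ and $bc\ge2$. Take $w=s_1s_2s_1s_2$. The twist loop mutates each of the two exchangeable variables once. After a suitable labelling, the fixed point equations are
\[
x_1^2=1+x_2^{c},\qquad x_2^2=1+x_1^{b}.
\]
A positive solution has $x_1>1$ and $x_1^4>x_2^{2c}>x_1^{bc}$, which forces $bc<4$. For $bc<4$ a solution exists by the intermediate value theorem. So $\varrho(w)$ is finite exactly when $bc<4$. The growth is linear for $bc=4$. For $bc>4$, the number $\la_w$ is the larger root of $z^2-(bc-2)z+1$. Thus all three types occur.
\end{example}

\subsection{Further remarks}
Condition (R) cannot be dropped from Theorem~\ref{Thm: main}. The Somos-4 recurrence $x_{m+4}x_m=x_{m+1}x_{m+3}+x_{m+2}^2$ comes from a mutation loop, and its degrees grow quadratically (see \cite{FH14}). Conversely, Theorem~\ref{Thm: main} gives an obstruction: a matrix with a loop of superlinear polynomial growth has no reddening sequence.

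Our arguments leave three questions open. In the exponential case we do not know whether $\beta$ is always $0$, nor whether every integral orbit eventually satisfies an exact linear recurrence. Without (R), we do not know whether $\la_1(\phi)=\la_1(\phi^{-1})$ always holds. This equality is automatic when $\phi$ is conjugate to its inverse, and in that case Theorem~\ref{Thm: general} shows that $\la_1(\phi)$ itself is an algebraic unit.

\end{document}
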